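\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pr}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ol}{\mathcal O}
\newcommand{\w}{\widetilde}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{step}[thm]{Step}

\title[K-polystability and Lefschetz defect 3]{K-polystability of Fano manifolds with Lefschetz defect 3 in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
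\subjclass[2020]{14J45, 14J40, 32Q20}

\begin{document}

\begin{abstract}
A Fano manifold with Lefschetz defect 3 is fibred in del Pezzo surfaces of degree 6 or 5. We prove, in every dimension, that it is K-polystable if and only if an explicit barycenter condition holds and the base satisfies a coupled stability condition. In the quintic case the general fibre has finite automorphism group, and the proof rests on an extension of Zhuang's product theorem to certain birational modifications of products. We deduce that a K-semistable quintic fibration with nef discriminant is a product with a fixed Fano 3-fold, and we show that this fails without nefness. We also classify the K-polystable Fano manifolds with Lefschetz defect 3 that have dimension 5 or Picard number 5.
\end{abstract}
\maketitle

\section{Introduction}

A smooth complex Fano variety carries a K\"ahler--Einstein metric exactly when it is K-polystable \cite{CDS,Tian15}. Deciding which Fano manifolds have this property is known as the Calabi problem. It is solved for surfaces \cite{Tian90} and for the general member of each family of 3-folds \cite{Calabi}. In higher dimension there is no list of families to go through, and one looks instead for criteria that cover whole geometric classes.

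The Lefschetz defect $\delta_X$ of Casagrande \cite{Cas12} singles out such classes. If $\delta_X\geq4$, then $X$ is the product of a del Pezzo surface and a Fano manifold, so the Calabi problem passes to the factors by \cite{Zhu20}. If $\delta_X=3$, then $X$ need not be a product. However, by \cite{CRS} there is a del Pezzo fibration $\sigma\colon X\to T$ onto a Fano manifold, of one of two types. We set $m:=\dim T=\dim X-2$, and we denote by $F$ the del Pezzo surface of degree 6.

In \emph{type A}, $X$ is an $F$-bundle determined by three divisors $D_1,D_2,D_3$ on $T$. For $u$ in the hexagon $P:=\{u\in[-1,1]^3\mid u_1+u_2+u_3=0\}$ we set
$$L_u:=-K_T+\sum u_iD_i,\qquad d\mu:=\frac{L_u^m\,du}{\int_PL_u^m\,du},\qquad \bar u:=\int_Pu\,d\mu,\qquad\Gamma:=0.$$

In \emph{type B}, the general fibre has degree 5, and $\sigma$ has a smooth non-empty discriminant $\Delta\in|2N|$. For $t\in[0,2]$ we set $\psi(t):=\min\{1+t,\,4-2t\}$ and
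$$L_t:=-K_T+(t-1)N,\qquad d\mu:=\frac{\psi(t)L_t^m\,dt}{\int_0^2\psi(t)L_t^m\,dt},\qquad b:=1-\int_0^2t\,d\mu,\qquad\Gamma:=\frac b2\Delta.$$

In both cases the classes $L_\bullet$ are ample. For a divisorial valuation $v$ on $T$, let
$$\beta_\mu(v):=A_T(v)-v(\Gamma)-\int S(L_\bullet;v)\,d\mu,$$
where $A$ is the log discrepancy and $S$ the expected vanishing order. We say that the base is \emph{$\mu$-semistable} if $\beta_\mu\geq0$. We say that it is \emph{$\mu$-polystable} if, moreover, $\beta_\mu(v)=0$ only when $v$ is induced by a one-parameter subgroup of $\Aut(T,\Gamma)$. These are versions of the coupled stability conditions of \cite{HWN,RTZ} for a continuous family of polarizations.

Romano and Secci \cite{RS} solved the Calabi problem for the 19 families of 4-folds with $\delta=3$. The 14 families of type A are toric. Four of the five families of type B are destabilized by a divisor $\w D$, whose $\beta$-invariant is the number $b$ above, and the fifth is a product. So in dimension 4 no sufficient condition is needed beyond those for toric varieties and products. Our main result is a necessary and sufficient condition in all dimensions.

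\begin{thm}\label{thm:main}
Let $X$ be a smooth Fano variety of dimension at least 3 with $\delta_X=3$.
\begin{itemize}
\item[(i)] In type A, $X$ is K-semistable (resp.\ K-polystable) if and only if $\bar u=0$ and the base is $\mu$-semistable (resp.\ $\mu$-polystable).
\item[(ii)] In type B, $X$ is K-semistable if and only if $b\geq0$ and the base is $\mu$-semistable. It is K-polystable if and only if $b>0$ and the base is $\mu$-polystable.
\end{itemize}
\end{thm}

Some condition on the base is unavoidable, as the products $F\times T$ show, and we do not decide it for every $T$. Still, the two conditions together are very restrictive. Let $Y$ be the 3-fold of type B with $T=\pr^1$ and $N=\ol(1)$; this is family 5.1 in \cite{Calabi}.

\begin{thm}\label{thm:rigid}
Let $X$ be a smooth Fano variety with $\delta_X=3$.
\begin{itemize}
\item[(i)] If $X$ is of type B and $\Delta$ is nef, then $X$ is K-semistable (resp.\ K-polystable) if and only if $X\cong Y\times T'$ with $T'$ K-semistable (resp.\ K-polystable).
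\item[(ii)] If $\rho_X=5$ and $\dim X\geq4$, then $X$ is K-semistable (resp.\ K-polystable) if and only if $X\cong F\times T$ with $T$ K-semistable (resp.\ K-polystable).
\end{itemize}
On the other hand, in every odd dimension $n\geq9$ there is a K-polystable Fano manifold of type B that is not a product.
\end{thm}

\begin{thm}\label{thm:five}
A smooth Fano 5-fold with $\delta=3$ is K-polystable if and only if it is one of the following:
\begin{itemize}
\item[(i)] $F\times T$, with $T$ a K-polystable Fano 3-fold such that $\delta_T\leq3$;
\item[(ii)] $Y\times\pr^2$ or $Y\times\pr^1\times\pr^1$;
\item[(iii)] the variety of type A over $(\pr^1)^3$ with $(D_1,D_2,D_3)=(h_1-h_2,0,0)$ or $(h_1,h_2,h_3)$;
\item[(iv)] the variety of type A over the flag 3-fold $\mathrm{Fl}_3\subset\pr^2\times\pr^2$ with $(D_1,D_2,D_3)=(h_1-h_2,0,0)$.
\end{itemize}
Here $h_i$ is the pull-back of $\ol(1)$ from the $i$-th factor.
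\end{thm}

Known reductions of this kind, for homogeneous toric bundles \cite{PS} or for Casagrande--Druel varieties \cite{CD,Mal}, use a torus acting along the fibres. Theorem \ref{thm:main}(i) follows that familiar pattern. In type B there is no such torus. We replace it by a general product theorem (Theorem \ref{thm:product}), which also has the following consequence.

\begin{thm}\label{thm:blowup}
For $i=1,2$, let $Z_i\subsetneq X_i$ be smooth irreducible projective varieties. Assume that the blow-up $X$ of $X_1\times X_2$ along $Z_1\times Z_2$ is Fano. Then $X$ is K-semistable if and only if $\beta(E_1\times X_2)\geq0$ and $\beta(X_1\times E_2)\geq0$ for all prime divisors $E_i$ over $X_i$. It is K-polystable if and only if, in addition, equality holds only when $E_i$ is induced by a one-parameter subgroup of $\Aut(X_i,Z_i)$.
\end{thm}

\noindent\textbf{Outline of the paper.} Section \ref{sec:prelim} contains the preliminaries and Section \ref{sec:product} the product theorem. In Section \ref{sec:delta3} we compute the anticanonical rings of the Fano manifolds with $\delta=3$. Theorems \ref{thm:main}, \ref{thm:rigid} and \ref{thm:five} are proved in Sections \ref{sec:main}, \ref{sec:rigid} and \ref{sec:five}. The case $\delta=2$, whose geometry is studied in \cite{Cas26}, is not treated here.

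\medskip

\noindent\textbf{Strategy of proof.} Zhuang \cite{Zhu20} proves his product theorem by combining an auxiliary filtration with inversion of adjunction, and he treats polystability by twisting valuations. We follow his method. The new observation is that the pluri-anticanonical sections need not form a tensor product: it is enough that they have a basis of products indexed by a Young diagram. In type B this holds for the quotient of $X$ by a group of order 12. We are then left with valuations on the fibre and valuations on the base. The former are all controlled by the divisor $\w D$ of \cite{RS}, and the latter give $\beta_\mu$.

For Theorem \ref{thm:rigid}(i), the condition $b\geq0$ forces $L_t^m$ to grow slowly in $t$. By the Brunn--Minkowski inequality, $\mu$-semistability forces it to grow quickly. The two requirements are compatible only if $N$ has numerical dimension one.

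\medskip

\noindent\textbf{Notations.} We work over $\C$ and follow \cite{KM} for singularities of pairs. A divisorial valuation is one of the form $c\cdot\ord_E$ with $c\in\Q_{>0}$. The integer $k>0$ is always sufficiently divisible. For a torus $\T$, we denote by $\Lambda(\T)$ its space of rational cocharacters.

\section{Preliminaries}\label{sec:prelim}

\subsection{The valuative criterion}
For an ample class $L$ on a normal projective variety of dimension $n$, and a prime divisor $E$ over it, we set
$$S(L;E):=\frac1{L^n}\int_0^\infty\vol(L-xE)\,dx,$$
and we extend this homogeneously to divisorial valuations. For a log Fano pair $(X,B)$ we write $S(w):=S(-K_X-B;w)$ and $\beta(w):=A_{X,B}(w)-S(w)$.

A one-parameter subgroup $\lambda$ of $\Aut(X,B)$ induces the valuation $\wt_\lambda(h):=\ord_{\tau=0}h(\lambda(\tau)x)$, where $x$ is general. We call its positive rational multiples valuations of \emph{product type}. If a torus $\T$ acts, $w$ is $\T$-invariant and $\xi\in\Lambda(\T)$, the \emph{twist} $w_\xi$ is the invariant valuation with $w_\xi(h)=w(h)+\langle\xi,u\rangle$ on eigenfunctions $h$ of weight $u$.

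\begin{thm}\label{thm:known}
Let $(X,B)$ be a log Fano pair.
\begin{itemize}
\item[(a)] \cite{Fuj19,Li17}, \cite[Theorem 4.1]{BX}. The pair is K-semistable if and only if $\beta(w)\geq0$ for all divisorial $w$. It is K-polystable if and only if, moreover, equality holds only for $w$ of product type.
\item[(b)] \cite[Theorems 1.1, 1.2]{Zhu21}, \cite{LWX}. If a reductive group acts on $(X,B)$, then in \textup{(a)} it suffices to consider invariant $w$.
\item[(c)] \cite[Proposition 3.12]{Li22}. Suppose that $(X,B)$ is K-semistable and that $w$ is a $\T$-invariant divisorial valuation with $\beta(w)=0$. Then every twist $w_\xi$ is either trivial, or divisorial with $\beta(w_\xi)=0$.
\item[(d)] \cite[Theorem 1.2]{LZ}. Let $\pi\colon X\to X'$ be the quotient by a finite group, with $K_X+B=\pi^*(K_{X'}+B')$. Then $(X,B)$ is K-semistable (resp.\ K-polystable) if and only if $(X',B')$ is.
\end{itemize}
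\end{thm}

\begin{remark}\label{rem:restrict}
The restriction of a divisorial valuation to a subfield is divisorial or trivial \cite[Lemma 4.1]{BHJ}. In the situation of (d), the restriction $w'$ of $w$ satisfies $\beta(w)\leq\beta(w')$. Indeed, the log discrepancies agree by the ramification formula. Moreover $S(w)\geq S(w')$, because the pull-back of the divisor of $w'$ contains the divisor of $w$ with multiplicity the ramification index.

We will also use Blanchard's lemma: the action of a connected group on a normal projective variety descends along any contraction.
\end{remark}

\subsection{Pluri-anticanonical forms}
Set $R_k:=H^0(X,-k(K_X+B))$ and $d_k:=\dim R_k$. A basis is \emph{compatible} with a filtration if each step of the filtration is spanned by basis elements. Any two filtrations of a finite-dimensional space have a common compatible basis \cite[Lemma 3.1]{AZ}. We set
$$S_k(w):=\max\frac1{kd_k}\sum_iw(s_i),\qquad\beta_k(w):=A_{X,B}(w)-S_k(w).$$
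The maximum is over all bases $(s_i)$ of $R_k$, and it is attained by the bases compatible with $w$. We have $S_k(w)\to S(w)$. By \cite[Corollary 3.6]{BJ}, for each $\epsilon>0$ there is $k_0$ such that
\begin{equation}\label{eq:BJ}
S_k(w)\leq(1+\epsilon)S(w)\quad\text{for all }k\geq k_0\text{ and all divisorial }w.
\end{equation}

We regard $s\in R_k$ as a rational $k$-anticanonical form. The number
$$A(w;s):=A_{X,B}(w)-\tfrac1k\,w(s)$$
depends only on the form and on $w$. Indeed, for $w=\ord_E$ it equals $1-e/k$, where $e$ is the order of the form along $E$. Thus $\beta_k(w)$, which is the average of $A(w;s_i)$ over a compatible basis, can be computed on any birational model.

\section{A product theorem}\label{sec:product}
In this section $(X,B)$ is a log Fano pair containing $(X_1,B_1)\times U$ as a dense open subset, where $X_1$ is projective and $U$ is smooth. Restriction gives
$$R_k\subset H^0(X_1,-k(K_{X_1}+B_1))\otimes H^0(U,-kK_U).$$

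\begin{definition}
We say that $(X,B)$ is a \emph{staircase} if, for every sufficiently divisible $k$,
\begin{equation}\label{eq:stair}
R_k=\bigoplus_{j=1}^rW_j\otimes c_j,
\end{equation}
where $W_1\supset\dots\supset W_r$ are subspaces of the first factor and $c_1,\dots,c_r$ are linearly independent in the second.
\end{definition}

Set $K_1:=\C(X_1)$ and $K_2:=\C(U)$. A divisorial valuation $v$ of $K_i$ gives a valuation $\w v$ of $\C(X)$, by taking the product of its divisor with the other factor. Let $\mathcal A_i\subset\Aut(X,B)$ be the closed subgroup of the elements that preserve $K_i$ and fix the other field pointwise.

\begin{thm}\label{thm:product}
Let $(X,B)$ be a staircase. It is K-semistable if and only if $\beta(\w v)\geq0$ for all divisorial valuations $v$ of $K_i$, $i=1,2$. If moreover equality holds only when $\w v$ is induced by a one-parameter subgroup of $\mathcal A_i$, then $(X,B)$ is K-polystable.
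\end{thm}

The proof requires three lemmas. We call a divisor on $X_1$ \emph{admissible} if it has the form
$$D=\frac1{kd_k}\sum_j\sum_{a\in\mathcal B_j}\dv(a),\qquad\text{with }\mathcal B_j\text{ a basis of }W_j.$$
For a divisorial valuation $v$ of $K_1$ we have
\begin{equation}\label{eq:adm}
A_{X,B}(\w v)=A_{X_1,B_1}(v),\qquad S_k(\w v)=\max\{v(D)\mid D\text{ admissible}\}.
\end{equation}
Indeed, the products $a\otimes c_j$ with $a\in\mathcal B_j$ always form a basis of $R_k$. This basis is compatible with $\w v$ when the $\mathcal B_j$ come from one basis of $W_1$ that is compatible with both $v$ and $W_\bullet$.

Now suppose that a complete flag of $\langle c_1,\dots,c_r\rangle$ is given. Since $R_k=\sum_jW_j\otimes\langle c_1,\dots,c_j\rangle$, a triangular change of the $c_j$ preserves \eqref{eq:stair}. So we may assume that the $c_j$ are compatible with the flag. The \emph{leading coefficient} of $s=\sum a_j\otimes c_j\neq0$ is the non-zero $a_j$ for which $c_j$ lies least deep in the flag.

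\begin{lemma}\label{lem:leading}
For any divisorial $w$ and any such flag, $R_k$ has a basis compatible with $w$ whose leading coefficients define an admissible divisor.
\end{lemma}
\begin{proof}
The flag induces a filtration of $R_k$ whose graded pieces are the spaces $W_j$, in some order. Take a basis compatible with this filtration and with $w$.
\end{proof}

Let $E$ be a prime divisor over $X$ that dominates $U$. Realize it as a smooth divisor on a resolution $\mathcal X\to X_1\times U$. After shrinking $U$, both $\mathcal X$ and $E$ are smooth over $U$, and each $\mathcal X_y\to X_1$ is birational. For $e\in E$ over $y\in U$, the component of $E_y$ through $e$ defines a valuation $v_e$ of $K_1$. After shrinking $U$ again, $A_{X_1,B_1}(v_e)=A_{X,B}(E)$.

\begin{lemma}\label{lem:horizontal}
In this situation, $\beta(E)\geq\beta(\w v_e)$ for all $e\in E$.
\end{lemma}
\begin{proof}
Fix $k$. Choose a smooth curve $C\subset U$ through $y$ such that restriction to $C$ is injective on $\langle c_1,\dots,c_r\rangle$. A general complete intersection of large degree will do. The order of vanishing at $y\in C$ gives a complete flag. Let $\tau$ be a parameter of $C$ at $y$. Then, up to a constant, each $s\in R_k$ restricts to $X_1\times C$ as $\tau^p(a+O(\tau))$, where $a$ is its leading coefficient.

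On the smooth variety $\mathcal X\times_UC$, this restriction vanishes to order at least $\ord_E(s)$ along $E\times_UC$. That divisor has no component in common with $\{\tau=0\}$, so $v_e(a)\geq\ord_E(s)$. By Lemma \ref{lem:leading} and \eqref{eq:adm} we get $S_k(\w v_e)\geq S_k(E)$. Now let $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem:vertical}
Assume that $\beta(\w v)\geq0$ for all divisorial valuations $v$ of $K_1$. Let $w$ be a divisorial valuation on $X$ whose restriction $w_2$ to $K_2$ is non-trivial. Then $\beta(w)\geq\beta(\w w_2)$.
\end{lemma}
\begin{proof}
Write $w_2=q\cdot\ord_E$, with $E$ a prime divisor on a smooth model $U'$ of $K_2$. Then $w$ has a centre on $X_1\times U'$ lying over the generic point of $E$. Let $A'$ be its log discrepancy with respect to $(X_1,B_1)\times U'$.

Fix $\epsilon>0$ and $k\geq k_0$. By the assumption, \eqref{eq:BJ} and \eqref{eq:adm}, the pair $(X_1,B_1+\frac1{1+\epsilon}D)$ is lc for every admissible $D$.

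Shrink $U'$ so that $K_{U'}$ is trivial, $E=\{z=0\}$ is smooth, and the $c_j$ have no poles outside $E$. For $0\neq c\in\langle c_1,\dots,c_r\rangle$, set $\bar c:=(z^{-\ord_Ec}\,c)_{|E}$. These functions lie in a finite-dimensional space, so there is a smooth curve $C\subset E$ on which none of them vanishes identically. Fix $y\in C$. The lexicographic order on the pairs $(\ord_Ec,\ord_y\bar c_{|C})$ defines a complete flag. If $E$ is a point, we take $C=\{y\}=E$ and use $\ord_E$ alone.

Take a basis $(s_i)$ as in Lemma \ref{lem:leading}. It is also compatible with $\w w_2$. Write $s_i=z^{e_i}s_i'$, where $e_i$ is the order of $s_i$ along $X_1\times E$, and set $D':=\frac1{kd_k}\sum\dv(s_i')$. Computing on $X_1\times U'$, we find
$$\beta_k(w)=A'-w(D')-\frac q{kd_k}\sum e_i,\qquad\beta_k(\w w_2)=q-\frac q{kd_k}\sum e_i.$$

As $y'\in C$ tends to $y$, the restriction of $D'$ to $X_1\times\{y'\}$ tends to the admissible divisor of leading coefficients. Log canonicity is open in such a family, by inversion of adjunction \cite{Kaw}. Hence $(X_1,B_1+\frac1{1+\epsilon}D'_{y'})$ is lc for general $y'\in C$. We apply inversion of adjunction again, along local coordinates of $U'$ at $y'$ that start with $z$. It shows that
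$$\bigl(X_1\times U',\ B_1\times U'+X_1\times E+\tfrac1{1+\epsilon}D'\bigr)$$
is lc over a neighbourhood of $y'$, and in particular over the generic point of $E$. Therefore $w(D')\leq(1+\epsilon)(A'-q)$, that is,
$$\beta_k(w)-\beta_k(\w w_2)\geq-\epsilon(A'-q).$$
Let $k\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
The first statement follows from Theorem \ref{thm:known}(a) and Lemmas \ref{lem:horizontal} and \ref{lem:vertical}.

For the second, choose maximal tori $\T_i\subset\mathcal A_i$; they commute. We claim that if $v$ is a $\T_i$-invariant divisorial valuation of $K_i$ with $\beta(\w v)=0$, then $\w v=\wt_\xi$ for some $\xi\in\Lambda(\T_i)$. By assumption $\w v$ is induced by a one-parameter subgroup $\lambda$ of $\mathcal A_i$. The stabilizer of $\w v$ in $\mathcal A_i$ contains $\lambda$ and has $\T_i$ as a maximal torus. Conjugating $\lambda$ into $\T_i$ inside this stabilizer proves the claim.

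By Theorem \ref{thm:known}(b), it suffices to show that a $\T_1\times\T_2$-invariant divisorial valuation $w$ with $\beta(w)=0$ is $\wt_\xi$ for some $\xi\in\Lambda(\T_1\times\T_2)$. If $w_2$ is non-trivial, then $\beta(\w w_2)=0$ by Lemma \ref{lem:vertical}, and the claim applies to $w_2$. After a twist, using Theorem \ref{thm:known}(c), we may thus assume that $w_2$ is trivial. If $w$ is now trivial we are done. Otherwise, up to scaling, $w=\ord_E$ with $E$ dominating $U$.

The torus $\T_1$ acts on $X_1\times U$ through the first factor, so we can choose $\mathcal X$ equivariantly. Then every $v_e$ is $\T_1$-invariant, and $\beta(\w v_e)=0$ by Lemma \ref{lem:horizontal}. By the claim, $\w v_e=\wt_{\xi_e}$ with $\xi_e\in\Lambda(\T_1)$. This set is countable, so one value $\xi$ occurs for a Zariski dense set of points $e\in E$. For a given $h\in\C(X)^*$ and general $e$ we have $\ord_E(h)=v_e(h_{|X_1\times\{y\}})$, and $\wt_\xi(h)$ can also be computed on $X_1\times\{y\}$. Hence $w=\wt_\xi$.
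\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
The variety $X$ contains $X_1\times(X_2\setminus Z_2)$. Choose bases $(a_i)$ of $H^0(X_1,-kK_{X_1})$ and $(c_j)$ of $H^0(X_2,-kK_{X_2})$ compatible with $\ord_{Z_1}$ and $\ord_{Z_2}$. The initial terms of the $a_i\otimes c_j$ along $Z_1\times Z_2$ are linearly independent. Hence $R_k$ is spanned by the products with
$$\ord_{Z_1}a_i+\ord_{Z_2}c_j\geq k\bigl(\operatorname{codim}(Z_1\times Z_2)-1\bigr).$$
So $X$ is a staircase, and Theorem \ref{thm:product} applies.

It remains to see that the condition for K-polystability is necessary. If $X$ is K-polystable and $\beta(\w v)=0$, then $\w v$ is induced by a one-parameter subgroup. By Blanchard's lemma this is a pair $(\lambda_1,\lambda_2)$ with $\lambda_i$ in $\Aut(X_i,Z_i)$. Restricting to the field $K_i$ of $v$, we see that $v$ is induced by $\lambda_i$.
\end{proof}

\section{Fano manifolds with Lefschetz defect 3}\label{sec:delta3}
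The Lefschetz defect of a Fano manifold $X$ is the largest codimension of the image of $\mathcal N_1(D)\to\mathcal N_1(X)$, for $D\subset X$ a prime divisor.

\begin{thm}[{\cite[Propositions 1.2, 1.3, Theorem 1.4]{CRS}}]\label{thm:CRS}
The Fano manifolds with $\delta=3$ are exactly the following blow-ups of a $\pr^2$-bundle $Z\to T$ along disjoint subvarieties $S_1,S_2,S_3$, where $T$ is a Fano manifold with $\delta_T\leq3$.
\begin{itemize}
\item[(A)] $Z=\pr_T(\ol(D_1)\oplus\ol(D_2)\oplus\ol(D_3))$, where all $-K_T+D_i-D_j$ are ample. The $S_i$ are the three coordinate sections.
\item[(B)] $Z=\pr_T(\ol(N)\oplus\ol\oplus\ol)$, where $N\not\equiv0$ and $-K_T\pm N$ are ample. The sections $S_2,S_3$ are given by the trivial summands. The subvariety $S_1$ is a smooth intersection of general members of $|H|$ and $|2H|$, where $H$ is tautological.
\end{itemize}
In both cases $\rho_X=\rho_T+4$.
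\end{thm}

\subsection{Type A: the anticanonical ring}
A two-dimensional torus $\T$ acts along the fibres, with character lattice $M=\{u\in\Z^3\mid\sum u_i=0\}$, and $X$ is equivariantly birational to $\T\times T$. A monomial $x^\alpha$ of degree $3k$ has multiplicity at least $k$ at the three coordinate points if and only if $\alpha-(k,k,k)\in kP$. Therefore, with $D_u:=\sum u_iD_i$ and $\omega$ an invariant volume form on $\T$,
\begin{equation}\label{eq:ringA}
R_k=\bigoplus_{u\in kP\cap M}\chi^u\omega^{-k}\otimes H^0(T,-kK_T+D_u).
\end{equation}
In particular, $X$ does not change if the $D_i$ are permuted, translated by a common divisor, or all replaced by their opposites.

\subsection{Type B: the general fibre}
Let $x_1,x_2\in H^0(Z,H)$ and $y\in H^0(Z,H-N)$ be the fibre coordinates. By \cite[Remarks 4.1--4.3]{CRS}, $S_1$ is disjoint from $\{y=0\}$ and lies in a member of $|H|$ disjoint from $S_2$ and $S_3$. After rescaling the $x_i$ and adding multiples of $y$ to them, we have
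$$S_1=\{x_1+x_2=x_1^2-fy^2=0\},\quad S_2=\{x_1=y=0\},\quad S_3=\{x_2=y=0\}.$$
Here $f\in H^0(T,2N)$ defines the smooth divisor $\Delta$. The singular fibres of $\sigma$ are exactly those over $\Delta$. We set $U:=T\setminus\Delta$.

Let $\Sigma$ be the quintic del Pezzo surface obtained by blowing up the points $(1:0:0)$, $(0:1:0)$ and $(1:-1:\pm1)$ of the plane with coordinates $(x_1:x_2:z)$. The substitution $z=\sqrt f\,y$ shows that $\sigma^{-1}(U)$ is a $\Sigma$-bundle with monodromy $\iota\colon z\mapsto-z$.

Let $\ell\subset\Sigma$ be the $(-1)$-curve $\{z=0\}$. It sweeps out the divisor $\w D$ of \cite{RS}. It meets three other $(-1)$-curves $\ell_1,\ell_2,\ell_3$, which are pairwise disjoint, and
$$-K_\Sigma\sim D_*:=2\ell+\ell_1+\ell_2+\ell_3.$$
Contracting $\ell$ gives $F$, and we take the image of $\ell$ as the identity of the torus. The dihedral group $G$ of order 12 of the hexagon then acts on $\Sigma$; it is the stabilizer of $\ell$ in $\Aut(\Sigma)$. Its centre is generated by $\iota$, and $G/\langle\iota\rangle\cong\mathfrak S_3$ acts faithfully on $\ell$.

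The group $G$ has no fixed point on $\Sigma$. Indeed, it has none on $\ell$ and none on the hexagon, and a fixed point of the torus is both 2-torsion and 3-torsion.

\subsection{Type B: the anticanonical ring}
Let $k$ be even and let $V:=H^0(\Sigma,-kK_\Sigma)$, seen as a space of forms $a(x,z)$ of degree $3k$. Filter it by $\mathcal F^j:=\{\ord_\ell\geq j\}$, and choose $G$-stable complements $V_j$ of $\mathcal F^{j+1}$ in $\mathcal F^j$. The involution $\iota$ acts on $V_j$ by $(-1)^j$, so only powers $z^i$ with $i\equiv j$ mod 2 occur in $V_j$.

\begin{lemma}\label{lem:dimension}
The elements of $\mathcal F^j$ vanish to order at least $j-k$ along each $\ell_i$, and $V_j=0$ for $j>2k$. For $j\leq2k$, the space $V_j^G$ is zero if $j$ is odd, and has dimension $\frac k6\psi(j/k)+O(1)$ if $j$ is even.
\end{lemma}
\begin{proof}
The first claim holds since $(-kK_\Sigma-j\ell)\cdot\ell_i=k-j$. Thus $V_j$ embeds equivariantly in the space of sections of a line bundle on $\ell$ of degree $k+j-3\max\{j-k,0\}$. This degree is negative for $j>2k$, and equals $k\psi(j/k)$ otherwise. Since
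$$\sum_{j=0}^{2k}\bigl(k\psi(j/k)+1\bigr)=1+\tfrac52k(k+1)=\dim V,$$
all these embeddings are isomorphisms. For even $j$, a non-trivial element of $\mathfrak S_3$ has bounded trace on such a space of sections. This gives the dimension of the invariants.
\end{proof}

\begin{proposition}\label{prop:ringB}
The group $G$ acts on $X$ over $T$. The quotient pair $(X',B')$ contains $(X_1,B_1)\times U$, where $(X_1,B_1)$ is the quotient pair of $\Sigma$. It is a staircase, with
\begin{equation}\label{eq:ringB}
R_k^G=\bigoplus_{j\text{ even}}V_j^G\otimes Q_j,\qquad Q_j:=f^{(k-j)/2}\,H^0(T,kL_{j/k}).
\end{equation}
Moreover, $\Aut(T,\Delta)$ acts on $(X',B')$ through its action on $U$.
\end{proposition}
\begin{proof}
A section of $-kK_Z$ is a sum $\sum_iy^iP_i(x)$, where $P_i$ is a form of degree $3k-i$ with coefficients in $H^0(T,-kK_T+(i-k)N)$. It lies in $R_k$ if and only if its restriction to a general fibre lies in $V$.

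For $a=\sum_iz^ia_i(x)\in V_j$ and $c\in H^0(T,kL_{j/k})$, the section
$$c\sum_if^{(i-j)/2}y^ia_i(x)=cf^{-j/2}a(x,z)$$
is regular, so it lies in $R_k$. These sections span $R_k$. Indeed, the lowest term $y^jP_j$ of any element of $R_k$ lies in $(\mathcal F^j/\mathcal F^{j+1})\otimes H^0(T,kL_{j/k})$, so we can subtract it off and use induction on $j$. Passing from $y$ to $z$ multiplies the standard volume form by $\sqrt f$. Hence, as a pluri-anticanonical form, the section above is $a\otimes cf^{(k-j)/2}$.

Since $G$ commutes with $\iota$, it acts on $\sigma^{-1}(U)$. It preserves $R_k$ by the description just given, so it acts on $X=\operatorname{Proj}\bigoplus R_k$. Taking invariants gives \eqref{eq:ringB}. As $Q_j\subset Q_{j+2}$, a basis of $Q_{2k}$ compatible with $Q_\bullet$ puts \eqref{eq:ringB} in the form \eqref{eq:stair}, with each $W_\bullet$ equal to some $(\mathcal F^j)^G$.

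Finally, $\Aut(T,\Delta)$ preserves each $Q_j$, hence each space of forms $R_k^G$. These spaces determine $X'$. They also determine $B'$, because $A_{X',B'}(w)=\max_sA(w;s)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We will pass from sums over $u$ or $j$ to integrals. This is justified by dominated convergence and the following standard property of volumes \cite[\S4]{LM}. On a smooth projective $m$-fold, if $M_k/k\to M_\infty$ for divisors $M_k$ in a fixed finitely generated group, then $m!\,h^0(M_k)/k^m\to\vol(M_\infty)$.

\subsection{Type A}\label{sec:A}
The $\T$-invariant divisorial valuations on $X$ are the non-trivial valuations
$$w_{v,\xi}\Bigl(\sum h_u\chi^u\Bigr)=\min_u\bigl(v(h_u)+\langle\xi,u\rangle\bigr),$$
with $\xi\in\Lambda(\T)$ and $v$ a divisorial or trivial valuation on $T$ (see \cite[\S2.2]{Zhu20}). For $c\in H^0(T,-kK_T+D_u)$, let $v(c)$ be its order as a section of that line bundle. Then
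$$A(w_{v,\xi};\chi^u\omega^{-k}\otimes c)=A_T(v)-\tfrac1k\bigl(v(c)-v(D_u)+\langle\xi,u\rangle\bigr).$$
Choose in each summand of \eqref{eq:ringA} a basis compatible with $v$, take the average, and let $k\to\infty$. We obtain
\begin{equation}\label{eq:betaA}
\beta(w_{v,\xi})=\beta_\mu(v)+v(D_{\bar u})-\langle\xi,\bar u\rangle.
\end{equation}
Taking $v$ trivial shows that K-semistability forces $\bar u=0$. In that case $\beta(w_{v,\xi})=\beta_\mu(v)$.

Moreover, $w_{v,\xi}$ is of product type if and only if $v$ is trivial or of product type. One implication is Blanchard's lemma. For the other, a one-parameter subgroup of $\Aut(T)$ lifts to $X$ after linearizing the $\ol(D_i)$. The lift commutes with $\T$, and twisting it yields all $\xi$. Theorem \ref{thm:main}(i) now follows from Theorem \ref{thm:known}(a),(b). \qed

\subsection{Type B}
We apply Theorem \ref{thm:product} to $(X',B')$. The two kinds of valuations are handled by the following result.

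\begin{proposition}\label{prop:betaB}
On $(X',B')$ the following hold.
\begin{itemize}
\item[(a)] $\beta(\w v)=\beta_\mu(v)$ for every divisorial valuation $v$ on $T$.
\item[(b)] $\beta(\w v)=b$ when $v$ is the restriction of $\ord_\ell$ to $\C(X_1)$.
\item[(c)] If $b\geq0$ (resp.\ $b>0$), then $\beta(\w v)\geq0$ (resp.\ $>0$) for every divisorial valuation $v$ on $X_1$.
\end{itemize}
\end{proposition}

We first bound the singularities of invariant divisors on the fibre.

\begin{lemma}\label{lem:fibre}
Let $D\sim_\Q-K_\Sigma$ be effective and $G$-invariant, and let $t:=\ord_\ell D$.
\begin{itemize}
\item[(a)] If the centre of $v$ meets $\ell$, then $v(D)\leq\max\{t,\frac{1+t}2\}A_\Sigma(v)$.
\item[(b)] If $t\leq1$, then $(\Sigma,D)$ is lc.
\end{itemize}
\end{lemma}
\begin{proof}
We have $(D-t\ell)\cdot\ell=1+t$, and every $G$-orbit on $\ell$ has at least two points. So all local intersection numbers of $D-t\ell$ with $\ell$ are at most $\frac{1+t}2$. Now (a) follows from inversion of adjunction.

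Suppose that $t\leq1$ and that $(\Sigma,D)$ is not lc. For $q<1$ close to 1, the non-klt locus of $(\Sigma,qD)$ is non-empty and $G$-invariant. It is disjoint from $\ell$ by (a), and it is connected by \cite[Corollary 5.49]{KM}. Since $G$ has no fixed point, this locus is a $G$-invariant curve $C$, and $C\leq D$. As $C$ misses $\ell$, it is the pull-back of an invariant curve on $F$. But $\operatorname{Pic}(F)^G=\Z K_F$, so $-K_\Sigma\cdot C\geq6$. This contradicts $-K_\Sigma\cdot D=5$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:betaB}]
By Lemma \ref{lem:dimension}, the probability measures that give $j/k$ a mass proportional to $\dim V_j^G\cdot\dim Q_j$ converge to $\mu$.

For $a\in V_j^G$ and $c\in H^0(T,kL_{j/k})$ we have
$$A\bigl(\w v;a\otimes cf^{(k-j)/2}\bigr)=A_T(v)-\tfrac12\bigl(1-\tfrac jk\bigr)v(\Delta)-\tfrac1k\,v(c).$$
Averaging over a compatible basis of \eqref{eq:ringB} gives (a).

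Now let $v$ be a divisorial valuation on $X_1$, and extend it to $\Sigma$. Choose a basis of $V^G$ compatible with $v$ and $\mathcal F^\bullet$. Let $D_k$ be the pull-back to $\Sigma$ of the resulting admissible divisor. It is $G$-invariant, $D_k\sim_\Q-K_\Sigma$, and by \eqref{eq:adm}
$$\beta(\w v)=A_\Sigma(v)-\lim_kv(D_k).$$
A basis element of order $j$ along $\ell$ appears $\dim Q_j$ times in $D_k$. Hence
$$t_k:=\ord_\ell D_k\longrightarrow\int t\,d\mu=1-b,\qquad\liminf_k\,\ord_{\ell_i}D_k\geq\int_1^2(t-1)\,d\mu>0.$$
The first limit gives (b).

Assume that $b\geq0$. If the centre of $v$ meets $\ell$, then Lemma \ref{lem:fibre}(a) yields $\beta(\w v)\geq\frac b2A_\Sigma(v)$.

Suppose instead that the centre misses $\ell$. By the limits above, there is $\theta\in(0,1)$ such that, for all large $k$, we can write $D_k=\theta D_*+(1-\theta)D_k'$ with $D_k'$ effective. For large $k$ we also have $\ord_\ell D_k'=\frac{t_k-2\theta}{1-\theta}\leq1$, so $(\Sigma,D_k')$ is lc by Lemma \ref{lem:fibre}(b). Therefore
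$$\beta(\w v)\geq\theta\bigl(A_\Sigma(v)-v(\ell_1+\ell_2+\ell_3)\bigr).$$
This is positive, because $\ell_1+\ell_2+\ell_3$ is smooth and the centre of $v$ is not one of the $\ell_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
The criterion for K-semistability follows from Theorem \ref{thm:known}(d), Theorem \ref{thm:product} and Proposition \ref{prop:betaB}. So does the sufficiency of the criterion for K-polystability, since $\Aut(T,\Delta)\subset\mathcal A_2$ by Proposition \ref{prop:ringB}.

Conversely, let $X$ be K-polystable, and let $\w v$ be a valuation as in Proposition \ref{prop:betaB} with $\beta(\w v)=0$. By Remark \ref{rem:restrict}, an extension of $\w v$ to $X$ also has $\beta=0$. So it is induced by a non-trivial one-parameter subgroup $\lambda$ of $\Aut(X)$. This descends to a subgroup $\lambda_T$ of $\Aut(T)$, which preserves the discriminant $\Delta$.

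If $v$ is a valuation on $T$, it is thus induced by $\lambda_T$. If $v$ were a valuation on $X_1$, then $\lambda_T$ would be trivial, and $\lambda$ would act non-trivially on the general fibre $\Sigma$. This is impossible, since $\Aut(\Sigma)$ is finite. Hence $b>0$ and the base is $\mu$-polystable.
\end{proof}

\begin{remark}\label{rem:Y}
For $Y$ we have $\deg L_t=1+t$, which gives $b=1/56$. Then $\beta_\mu(\ord_p)$ equals $b/2$ for $p\notin\Delta$, and vanishes at the two points of $\Delta$. This recovers the K-polystability of $Y$, known from \cite{Calabi}.
\end{remark}

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

\subsection{Nef discriminant}
Let $X$ be of type B with $N$ nef. Since $T$ is Fano, $N=\phi^*N_0$ for a contraction $\phi\colon T\to T_0$ and an ample Cartier divisor $N_0$. Set $\nu:=\dim T_0\geq1$ and $g(t):=L_t^m$.

\begin{proposition}\label{prop:nef}
If $\nu\geq2$, then $X$ is K-unstable. If $\nu=1$, then $X\cong Y\times T'$ for a Fano manifold $T'$.
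\end{proposition}

The key estimate concerns the order of vanishing $v$ along a general fibre of $\phi$, which has $A_T(v)=\nu$. Related lower bounds for $S$ along subvarieties are used in \cite{LiMiao} to bound volumes.

\begin{lemma}\label{lem:BM}
For $t\in[0,2]$ we have $S(L_t;v)\geq\dfrac{\nu^2}{\nu+1}\cdot\dfrac{g(t)}{g'(t)}$.
\end{lemma}
\begin{proof}
By continuity we may assume that $t\in\Q$. At a point of the fibre choose local coordinates $z_1,\dots,z_m$, the first $\nu$ of which come from $T_0$. Order the monomials $z^x$ first by $|x|:=x_1+\dots+x_\nu$ and then lexicographically. Up to a unimodular change, this is a flag valuation on the blow-up of the fibre.

Let $\Omega_t\subset\R_{\geq0}^m$ and $\Omega'\subset\R_{\geq0}^\nu$ be the resulting Okounkov bodies of $L_t$ and of $N_0$ \cite{LM}. Then $\vol\Omega_t=g(t)/m!$ and $\vol\Omega'=N_0^\nu/\nu!\geq1/\nu!$. Moreover, $S(L_t;v)$ is the mean of $|x|$ on $\Omega_t$. For $\eta$ in the projection of $\Omega_t$ to $\R^{m-\nu}$, write the volume of the slice over $\eta$ as $r(\eta)^\nu/\nu!$.

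Multiplication of sections gives $\Omega_{t+s}\supset\Omega_t+s(\Omega'\times\{0\})$ for $s\in\Q_{>0}$. By the Brunn--Minkowski inequality on each slice, $g(t+s)/m!\geq\int(r+s)^\nu/\nu!$, with equality at $s=0$. Also, among the subsets of $\R^\nu_{\geq0}$ of given volume, the mean of $|x|$ is smallest on a simplex $\{|x|\leq r\}$. These two facts give
$$\frac{g'(t)}{g(t)}\geq\nu\,\frac{\int r^{\nu-1}}{\int r^\nu},\qquad S(L_t;v)\geq\frac\nu{\nu+1}\,\frac{\int r^{\nu+1}}{\int r^\nu}.$$
Multiply the two inequalities and apply Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nef}]
Suppose that $\nu\geq2$ and that $X$ is K-semistable. By Theorem \ref{thm:main} we have $b\geq0$ and $\beta_\mu(v)\geq0$. Lemma \ref{lem:BM} then gives $\int(g/g')\,d\mu\leq\frac{\nu+1}\nu\leq\frac32$, and so $\int(g'/g)\,d\mu\geq\frac23$. Thus
\begin{equation}\label{eq:two}
\int_0^2(t-1)\psi g\,dt\leq0,\qquad\int_0^2\bigl(g'-\tfrac23g\bigr)\psi\,dt\geq0.
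\end{equation}

Write $g(t)=\sum_{i=0}^\nu\alpha_it^i/i!$, where $\alpha_i=\frac{m!}{(m-i)!}L_0^{m-i}\cdot N^i>0$. By the Khovanskii--Teissier inequalities, the sequence $(\alpha_i)$ is log-concave. Integration by parts gives
$$\gamma_i:=\int_0^2\frac{t^i}{i!}\psi\,dt=\frac{2^{i+3}-3}{(i+2)!},\qquad p_i:=\int_0^2(t-1)\frac{t^i}{i!}\psi\,dt=(i+1)\gamma_{i+1}-\gamma_i.$$

\begin{step}
We have $\alpha_1>\alpha_2\geq\alpha_3\geq\dots\geq\alpha_\nu$.
\end{step}
We compute $p_0=-\frac13$, $p_1=\frac14$ and $p_2=\frac{19}{60}$. The sequence $i!\,p_i$ is increasing, since its differences are $\int(t-1)^2t^i\psi\,dt$. So $p_i>0$ for all $i\geq1$. If $\alpha_2\geq\alpha_1$, log-concavity gives $\alpha_1\geq\alpha_0$. Then $\sum\alpha_ip_i\geq\alpha_0(p_0+p_1+p_2)>0$, against \eqref{eq:two}. Hence $\alpha_2<\alpha_1$, and log-concavity gives the rest.

\begin{step}
The inequalities \eqref{eq:two} are incompatible.
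\end{step}
Set $q_i:=\gamma_{i-1}-\frac23\gamma_i-5p_i$, with $\gamma_{-1}:=0$. By \eqref{eq:two} we have $\sum\alpha_iq_i\geq0$. We compute
$$q_0=0,\quad q_1=-\tfrac7{36},\quad q_2=-\tfrac29,\quad q_3=-\tfrac{11}{180},\quad q_4=\tfrac{43}{7560}.$$
For $i\geq5$ we have $q_i<\gamma_{i-1}$, and $\sum_{i\geq4}\gamma_i<\frac{128}{720}\sum_{i\geq0}(\frac27)^i<\frac14$. By the previous step,
$$\sum\alpha_iq_i\leq\alpha_2\bigl(-\tfrac7{36}-\tfrac29+\tfrac{43}{7560}+\tfrac14\bigr)<0.$$
This contradiction proves the first statement.

\begin{step}
If $\nu=1$, then $X\cong Y\times T'$.
\end{step}
Here $T_0=\pr^1$. Choose an extremal ray of $T$ on which $N$ is positive. The morphism $\phi$ is finite on the fibres of its contraction $T\to T'$, so these have dimension at most one. By \cite[Theorem 1.2]{Wis}, the contraction is a conic bundle or a smooth blow-up in codimension 2. Every curve $C$ in the ray has $-K_T\cdot C>N\cdot C\geq1$. Hence the contraction is a smooth conic bundle, and $N$ has degree 1 on its fibres. It follows that $N_0=\ol(1)$ and that $T\to\pr^1\times T'$ is an isomorphism. Since $f$ is pulled back from $\pr^1$, we get $X\cong Y\times T'$.
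\end{proof}

\subsection{Examples that are not products}
For $r\geq3$, let $T:=\pr(\ol(1,-1)\oplus\ol(-1,1))$ over $\pr^r\times\pr^r$, and let $N$ be the tautological class. The only member $\Delta$ of $|2N|$ is the sum of the two coordinate sections, which are disjoint. The class $L_t=(1+t)N+(r+1)(h_1+h_2)$ is ample for $0\leq t<r$, and $\delta_T<\rho_T=3$. So Theorem \ref{thm:CRS} gives a Fano manifold $X_r$ of type B and of dimension $2r+3$.

\begin{proposition}\label{prop:example}
The variety $X_r$ is K-polystable and is not a product.
\end{proposition}
\begin{proof}
Up to a constant factor, $L_t^m=\int_{-1-t}^{1+t}\bigl((r+1)^2-x^2\bigr)^r\,dx$. Thus $L_t^m/(1+t)$ is decreasing. The mean of $t$ is therefore at most its value for $Y$, and $b\geq1/56$ by Remark \ref{rem:Y}.

The reductive group $(\mathrm{SL}_{r+1}^2\times\C^*)\rtimes\Z/2$ acts on $(T,\Delta)$ with two orbits, $U$ and $\Delta$. The involution exchanges the two factors $\pr^r$ and the two components of $\Delta$. So no proper irreducible subvariety of $T$, and hence no divisorial valuation on $T$, is invariant. This group acts on $(X',B')$ by Proposition \ref{prop:ringB}, and every invariant divisorial valuation $w$ on $X'$ is trivial on $\C(T)$. By Lemma \ref{lem:horizontal} and Proposition \ref{prop:betaB}(c) we get $\beta(w)>0$. Now Theorem \ref{thm:known}(b),(d) shows that $X_r$ is K-polystable.

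If $X_r$ were a product, the contraction $\sigma$ would be a product of contractions. One of them would be an isomorphism, since $\sigma$ is flat and $\Sigma$ is not a product. Then $\Delta$ would be pulled back from a proper factor of $T$, and $N$ would vanish on an extremal ray. But $N$ has degrees $1,-1,-1$ on the three extremal rays of $T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}
Item (i) follows from Proposition \ref{prop:nef}, Remark \ref{rem:Y} and \cite[Theorem 1.1]{Zhu20}.

In (ii) we have $\rho_T=1$ and $m\geq2$. In type B, $N$ is ample, so $X$ is K-unstable by Proposition \ref{prop:nef}. In type A, write $L_u=(1+l(u))(-K_T)$ with $l$ linear. If $l\neq0$, pairing $u$ with $-u$ shows that $\int_Pl(1+l)^m\,du>0$, so $\bar u\neq0$. Hence K-semistability forces $l=0$, that is, $X\cong F\times T$. We conclude again by \cite{Zhu20}.

The last statement is Proposition \ref{prop:example}. \qed

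\section{Proof of Theorem \ref{thm:five}}\label{sec:five}
We treat the two types in the following two lemmas.

\begin{lemma}\label{lem:fiveB}
If $X$ is of type B and $m\leq3$, then $N$ is nef.
\end{lemma}
\begin{proof}
An extremal ray on which $N$ is negative has its locus in $\Delta$, so it is birational. It has length at least 2, because $-K_T+N$ is ample. By Mori's classification, $m=3$ and the ray contracts a plane to a smooth point. This plane is a connected component of the smooth divisor $\Delta$. A line $C$ in it then satisfies $2N\cdot C=-1$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:fiveA}
Let $X$ be of type A with $m=3$. Then $\bar u=0$ if and only if either the $D_i$ are all linearly equivalent, or the data are those of Theorem \ref{thm:five}(iii) or (iv), up to automorphisms of $T$ and the operations listed after \eqref{eq:ringA}.
\end{lemma}
\begin{proof}
Set $N_1:=D_2-D_3$, $N_2:=D_3-D_1$, $N_3:=D_1-D_2$ and
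$$\Theta:=N_1^2+N_2^2+N_3^2=2(N_1^2+N_1N_2+N_2^2).$$
Normalize the Euclidean metric so that the vertices of the regular hexagon $P$ are unit vectors. The means of $|u|^2$ and $|u|^4$ on $P$ are $\frac5{12}$ and $\frac7{30}$, and the moments of $P$ of order at most 4 are rotation invariant. If $e,e'$ is an orthonormal basis, then $\Theta=\frac32(D_e^2+D_{e'}^2)$. Hence the mean of $\langle e,u\rangle L_u^3$ on $P$ is $\frac58K_T^2\cdot D_e+\frac7{120}\Theta\cdot D_e$. So $\bar u=0$ if and only if
\begin{equation}\label{eq:futaki}
75\,K_T^2\cdot N_i+7\,\Theta\cdot N_i=0\qquad\text{for }i=1,2,3.
\end{equation}

Assume that \eqref{eq:futaki} holds and that the $N_i$ are not all zero. Then 14 divides each $K_T^2\cdot N_i$. Moreover, the $N_i$ are not multiples of a single nef class, since the left-hand side of \eqref{eq:futaki} would be positive on that class.

As $-K_T\pm N_i$ are ample, the $N_i$ vanish on all extremal rays of length 1. So $T$ has at least two extremal rays of length at least 2; otherwise the $N_i$ would be multiples of one nef class. By the classification of Fano 3-folds and of their extremal rays \cite{MM,Mat}, $T$ is one of
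$$\pr^1\times\pr^2,\quad\pr^1\times\mathbb F_1,\quad\mathrm{Bl}_p\pr^3,\quad\mathrm{Bl}_{p,q}Q^3,\quad\mathrm{Fl}_3,\quad(\pr^1)^3.$$
On the blow-up of the quadric $Q^3$ at two points, the classes vanishing on the two rays of length 1 are multiples of the nef class that defines the conic bundle to $\pr^2$. So this case does not occur.

For the other five varieties, the table lists the values of $K_T^2\cdot D$ for the classes $D$ such that $-K_T\pm D$ are ample. The coordinates $x,y,z\in\{0,\pm1\}$ and $y'\in\{0,\pm1,\pm2\}$ are the degrees of $D$ on the rays of length at least 2.
$$\begin{array}{|c|c|c|}
\hline
T&K_T^2\cdot D&D\neq0\text{ with }14\mid K_T^2\cdot D\\
\hline
\pr^1\times\pr^2&9x+12y'&\text{none}\\
\pr^1\times\mathbb F_1&8x+12y&\text{none}\\
\mathrm{Bl}_p\pr^3&16x+12y&\pm\frac12K_T\\
\mathrm{Fl}_3&12(x+y)&\pm(h_1-h_2)\\
(\pr^1)^3&8(x+y+z)&h_i-h_j\\
\hline
\end{array}$$
The third row gives only multiples of an ample class, so it is excluded. Since $N_1+N_2+N_3=0$, the last two rows give exactly the data in the statement. Conversely, for these data $K_T^2\cdot N_i=\Theta\cdot N_i=0$, so \eqref{eq:futaki} holds.
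\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Let $X$ be of type B. By Lemma \ref{lem:fiveB} and Theorem \ref{thm:rigid}(i), it is K-polystable if and only if $X\cong Y\times S$ with $S$ a K-polystable del Pezzo surface. Since $\delta_X=3$, we have $\rho_S\leq4$. So $S$ is $\pr^2$, $\pr^1\times\pr^1$ or $F$ by \cite{Tian90}, and the last case is included in (i).

Let $X$ be of type A. By Theorem \ref{thm:main}(i) and Lemma \ref{lem:fiveA}, the only candidates are the products $F\times T$, which are settled by \cite{Zhu20}, and the varieties in (iii) and (iv). For the latter, $\bar u=0$ and $T$ is homogeneous. The simply connected cover of $\Aut^0(T)$ acts on $X$ and commutes with $\T$. The only divisorial valuations invariant under both groups are the $\wt_\xi$ with $\xi\in\Lambda(\T)$, and they have $\beta=0$ by \eqref{eq:betaA}. So $X$ is K-polystable by Theorem \ref{thm:known}(b); this last step also follows from \cite{PS}.
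\end{proof}

\section{Final table}
Table \ref{table} collects the K-polystable Fano 5-folds with $\delta=3$. The two varieties over $(\pr^1)^3$ are toric, and the first of them is $\pr^1\times U_8$ in the notation of \cite{RS}. Toric $F$-bundles over products of lines are also studied in \cite{Wue}.

\begin{table}[!htbp]\caption{K-polystable Fano 5-folds with $\delta=3$}\label{table}
\begin{tabular}{|c|c|c|}
\hline
5-fold&type&$\rho$\\
\hline\hline
$F\times T$, with $T$ K-polystable and $\delta_T\leq3$&A&$\rho_T+4$\\
$Y\times\pr^2$&B&6\\
$Y\times\pr^1\times\pr^1$&B&7\\
$T=(\pr^1)^3$, $(D_i)=(h_1-h_2,0,0)$&A&7\\
$T=(\pr^1)^3$, $(D_i)=(h_1,h_2,h_3)$&A&7\\
$T=\mathrm{Fl}_3$, $(D_i)=(h_1-h_2,0,0)$&A&6\\
\hline
\end{tabular}
\end{table}

\end{document}
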